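# The limits on the atmospheric part of the neutron 'thunder'

Claude

*Autonomous unpublished manuscript*

## Abstract

The delayed neutrons seen near the core of an extensive air shower (the neutron 'thunder') are attributed to production in the detector and its surroundings. I derive from linear transport theory upper limits on the competing contribution of neutrons born in the air. No model of hadronic interactions is used.

Let at most $\nu$ neutrons be born per unit height. For isotropic scattering, at most $\nu r$ of them first reach the ground within any area $\pi r^2$. This holds for arbitrary energy-dependent cross-sections, and the coefficient is the best possible. Further limits include all reflections from any layered ground, or anisotropic scattering with exact kinematics. For a 6 m² monitor at Tien-Shan the whole atmosphere, reflections included, is equivalent to a target thinner than 0.15 g cm⁻².

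Neutrons scattered ten or more times before landing cannot form a core peak of the reported size even if the entire primary energy is spent on liberating them.

## 1. Introduction

Late neutron signals in extensive air showers (EAS) have been discussed since the work of Tongiorgi and Linsley [1,2]. The Tien-Shan group found bursts lasting hundreds of μs within a few metres of PeV cores, and connected them with unusual shower development [3,4]. Stenkin and Valdés-Galicia ascribed them to local production and thermalization [5].

The present work starts from the paper of Erlykin [6], who supported the local explanation by simulations. A 1 PeV shower sends about two neutrons above 50 MeV into a $3\times2$ m² module, whereas the burst corresponds to $(1\text{–}2)\cdot10^4$ neutrons inside it. Slower atmospheric neutrons were not followed. They were set aside by the qualitative argument that their lateral distribution is wide.

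These slower neutrons matter. Schimassek et al. [7] transported them down to thermal energies with FLUKA, and they do reach the delays of the thunder (see also [8]). However, the innermost radial interval in [7] is 0–50 m, so the core is not resolved. The recent ENDA simulation [9] resolves the core, but again cuts shower hadrons at 50 MeV. In the PRISMA data the atmospheric part is judged from fitted decay times [10].

Analytical solutions for localized sources in a half-space exist for neutrons of one speed [11,12]. The energy-dependent problem of air over ground is normally left to Monte Carlo codes [13]. I know of no earlier upper limit for it.

Below I derive such limits, first for the number of air-born neutrons and then for the sharpness of the peak which they can form. The reduction to one dimension by a horizontal Fourier transform is borrowed from [11,12]. The Poisson kernel is the classical hitting law of Brownian motion and also describes random flights far from their source [14]. Here it gives an inequality at all distances.

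## 2. The neutrons born in the air

### 2.1 The transport model

I consider neutrons below 10 MeV, which cannot multiply in nitrogen or oxygen. Faster neutrons are regarded as part of the hadron beam which produces them. The assumptions are the following:

(i) The half-space $z>0$ contains uniform air with an arbitrary macroscopic cross-section $\sigma(E)>0$. The half-space $z<0$ contains any horizontally layered, non-multiplying ground.

(ii) Neutrons are emitted isotropically. The mean number born between heights $z$ and $z+dz$ is at most $\nu\,dz$, and the total $N_0$ is finite. Their lateral positions, energies and birth times are arbitrary.

(iii) In a collision the neutron is absorbed or receives a new energy according to an arbitrary law. Its new direction is isotropic and independent of that energy.

Assumption (iii) is the usual isotropic, or transport, approximation. It is dropped in Section 2.4.

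A *landing* is a downward crossing of $z=0$. The detector is a bounded patch $B$ of this plane, of any shape and position, with area $S=\pi r^2$. The mean number of first landings on $B$ is $N_1(B)$, and that of all landings is $N(B)$. Both include all delays, so their upper limits hold for any time gate.

Consider a flight from height $z$ to a collision at $z'$, with horizontal displacement $\boldsymbol\rho$. Put $\Delta=|z-z'|$ and $R^2=\rho^2+\Delta^2$, and let $\tau$ be the vertical optical depth between the two heights. The probability element of this flight and the density of a direct landing from height $z$ (with $\Delta=z$) are, respectively,

$$
\frac{\sigma(z')\,e^{-\tau R/\Delta}}{4\pi R^2}\,d^2\rho\,dz',
\qquad
\frac{z\,e^{-\sigma R}}{4\pi R^3}. \tag{1}
$$

Once the sequence of heights and energies is fixed, the horizontal displacements of different flights are independent.

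### 2.2 The first arrival at the ground

*For any cross-sections, a neutron born at height $z$ makes its first landing on $B$ with probability*

$$
P\le 1-\frac{z}{\sqrt{z^2+r^2}}. \tag{2}
$$

*Consequently*

$$
N_1(B)\le \nu r, \tag{3}
$$

*and the coefficient cannot be reduced.*

To show this, put the origin of the plane under the birth point. Call a non-negative function on the plane *peaked* if it depends only on the distance from the origin and does not increase with it. Such a function is a positive mixture of indicators of centred discs. The overlap of two discs decreases with their separation, so convolutions of peaked functions are peaked.

Both densities (1) are peaked. Hence the horizontal position after any given sequence of heights and energies has a peaked distribution, and so has the first landing point. It is therefore enough to treat the centred disc of radius $r$.

Let $f$ be a smooth peaked function of compact support, and let $u\ge0$ be its bounded harmonic extension to $z>0$. The standard formula for its normal derivative is

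$$
F(\mathbf y)\equiv-\partial_z u|_{z=0}
=\frac1{2\pi}\,{\rm p.v.}\!\int\frac{f(\mathbf y)-f(\mathbf y')}{|\mathbf y-\mathbf y'|^3}\,d^2y'.
$$

Integrate over $\mathbf y$ in a centred disc. Pairs with $\mathbf y'$ inside the disc cancel, and for the others $f(\mathbf y)\ge f(\mathbf y')$. Thus

$$
\int \Phi F\,d^2y\ge0\quad\text{for every integrable peaked }\Phi. \tag{4}
$$

Now follow one flight from a point $\mathbf X$ to its collision or landing point $\mathbf X'$, whichever comes first. Define

$$
\varphi(R)=\frac1{4\pi}\int_R^\infty e^{-\sigma s}\,\frac{ds}{s^2},
$$

with $R$ measured from $\mathbf X$. Integrating the derivative of $u$ along the ray, with survival probability $e^{-\sigma R}$, gives

$$
u(\mathbf X)-\langle u(\mathbf X')\rangle
=-\int_{z>0}\frac{e^{-\sigma R}}{4\pi R^2}\,\partial_Ru\;dV
=\int_{z>0}\nabla\varphi\cdot\nabla u\;dV
=\int_{z=0}\varphi F\,d^2y. \tag{5}
$$

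The last step is Green's formula with $\nabla^2u=0$. A small sphere around $\mathbf X$ and a large one contribute nothing, since $\varphi\le e^{-\sigma R}/4\pi R$.

Average (5) over the horizontal position of $\mathbf X$ at a fixed history of heights and energies. This turns $\varphi$ into a peaked function, so by (4) the result is non-negative. No flight therefore increases the mean of $u$, and absorption can only reduce it.

Summing over flights, the mean of $f$ at the first landing is at most the value of $u$ at the birth point. Let $f$ decrease to the indicator of the disc. That value tends to the right side of (2). Its integral over $0<z<\infty$ equals $r$, which gives (3).

For sharpness, take a long uniform vertical source above the centre of a disc, with no absorption and constant $\sigma\to\infty$. The trajectories converge to Brownian motion, for which (2) is an equality.

For comparison, the solid angle of the disc limits the unscattered landings to

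$$
N_{\rm dir}(B)\le\nu r/2, \tag{6}
$$

which is reached in vacuum. Any amount of scattering can at most double the vacuum limit.

### 2.3 The repeated reflections from the ground

A neutron may leave the ground, scatter in the air and land again. From here on let $\sigma(E)\le1/\lambda$ in air. Let $m-1$ be a finite upper limit on the mean number of future landings of a neutron leaving a collision in the ground. Put

$$
x=\lambda q,\qquad g(x)=\frac{\arctan x}{x},\qquad C=1+\frac\pi2.
$$

*For any layered ground, the density $n_s$ of all landings other than the unscattered ones has a horizontal Fourier transform obeying*

$$
|\hat n_s(\mathbf q)|\le\nu\,\min\left(\frac mq,\ \frac{C}{\lambda q^2}\right). \tag{7}
$$

*Consequently, with $\ln_+=\max(\ln,0)$,*

$$
N(B)\le\nu\left[\frac r2+\frac{Cr^2}{2\lambda}\left(2+\ln_+\frac{m\lambda}{Cr}\right)\right]. \tag{8}
$$

The ground thus enters only through a logarithm. The derivation has four steps.

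**(a) Positivity.** The planar transform of $e^{-sR}/2\pi R$ is $e^{-\Delta\sqrt{s^2+q^2}}/\sqrt{s^2+q^2}$. Also $e^{-cR}/R^2=\int_c^\infty e^{-sR}ds/R$. The transforms of (1) are therefore $\sigma(z')k(\tau,q\Delta)\,dz'$ and $L(z)$, where

$$
k(\tau,p)=\frac12\int_\tau^\infty\frac{e^{-\sqrt{w^2+p^2}}}{\sqrt{w^2+p^2}}\,dw,
\qquad
L(z)=\int_{\sigma z}^\infty k(\tau,qz)\,d\tau. \tag{9}
$$

The function $k$ is positive and decreases in both arguments. For a neutron starting on the axis, the transform of its landings is a sum of products of these positive factors. Each factor may therefore be bounded separately. A lateral shift of the source adds only a phase.

**(b) The first landing.** Apply (5) to the harmonic function $u=e^{i\mathbf q\cdot\mathbf y-qz}$. It gives

$$
A(z)+L(z)+q\hat\varphi=e^{-qz},
\qquad
A(z)=\int_0^\infty\sigma k(\sigma\Delta,q\Delta)\,e^{-qz'}dz'.
$$

Since $\varphi=(4\pi R)^{-1}\int_1^\infty e^{-\sigma Rt}dt/t^2$, its transform $\hat\varphi$ is positive. Hence $A+L\le e^{-qz}$. By iteration, the transform of the first landing is at most $e^{-qz}$, and its scattered part is at most $A(z)$.

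Both $L$ and $\hat\varphi$ decrease with $\sigma$, so $A$ is largest at $\sigma=1/\lambda$. A flight in unbounded air then has the transform $g(x)$. Thus $\int_0^\infty A\,dz\le g(x)/q$, however the birth energy depends on height.

**(c) The later landings.** Let $V\le m-1$ be the supremum of the transform of all future landings, over neutrons leaving a collision in the ground.

A flight from height $z$ into the ground has $\Delta\ge z$, so by (9) its total transform is at most $L(z)$. For a neutron starting in the air at height $z$, the landings after the first therefore contribute at most $Ve^{-qz}$. All its landings contribute at most $(1+V)e^{-qz}$.

Next consider a flight from optical depth $\tau_0$ in the ground to a collision in the air, weighted by $e^{-qz'}$. Its transform can only grow if the geometrical depth is set to zero at fixed $\tau_0$. Let $\mu$ be the direction cosine and $x'=q/\sigma\ge x$. Integration over the flight length and the azimuth $\phi$ gives

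$$
\left\langle\frac1{1+x'\mu-ix'\sqrt{1-\mu^2}\cos\phi}\right\rangle_\phi
=\frac1{\sqrt{1+2x'\mu+x'^2}}.
$$

The weighted transform is thus at most

$$
\frac12\int_0^1\frac{e^{-\tau_0/\mu}\,d\mu}{\sqrt{1+2x\mu+x^2}}
\le\beta\cdot\frac12\int_0^1e^{-\tau_0/\mu}d\mu,
\qquad
\beta=\frac{1+x-\sqrt{1+x^2}}{x}.
$$

This is Chebyshev's integral inequality, as one factor increases with $\mu$ and the other decreases.

The factor multiplying $\beta$ is the escape probability of the flight. Summed over underground histories, the probabilities of first escape do not exceed one. Therefore $V\le\beta(1+V)$, that is,

$$
1+V\le\frac{1+\sqrt{1+x^2}}{x}\le1+\frac2x. \tag{10}
$$

Integration over the source now gives

$$
|\hat n_s|\le\frac\nu q\,(g+V)
\le\frac{\nu}{\lambda q^2}\left[1+\arctan x+\sqrt{1+x^2}-x\right].
$$

The bracket has derivative $x(\sqrt{1+x^2}-x)/(1+x^2)\ge0$ and tends to $C$. Also $g+V\le m$. This proves (7).

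**(d) The number on the detector.** Let $\hat B$ be the transform of the indicator of $B$. Use $|\hat B|\le S$ for $q<1/r$, and the Cauchy–Schwarz and Parseval relations for $q>1/r$. For any $G(q)\ge0$,

$$
\int\frac{d^2q}{(2\pi)^2}|\hat B|\,G
\le\frac{r^2}2\int_0^{1/r}Gq\,dq
+\frac r{\sqrt2}\left(\int_{1/r}^\infty G^2q\,dq\right)^{1/2}. \tag{11}
$$

Take $G$ from (7). In units of $C\nu r^2/2\lambda$, the first term is at most $1+\ln_+(m\lambda/Cr)$ and the second is at most 1. Adding (6) gives (8).

### 2.4 The anisotropic scattering

Now drop (iii). Allow any rotation-invariant scattering law, including the exact correlation of angle with energy loss. Define $\kappa\ge1$ by requiring that the outgoing direction $\boldsymbol\Omega'$ obey

$$
{\rm Prob}\,(|\mathbf e\cdot\boldsymbol\Omega'|\le c)\le\kappa c \tag{12}
$$

for every incoming state, unit vector $\mathbf e$ and $c>0$.

Only the even part of the angular distribution matters here. For s-wave elastic scattering on a nucleus of mass number $M$ at rest, this part is $(M^2-1+2\mu^2)/(M\sqrt{M^2-1+\mu^2})$ times the isotropic density. One may then take $\kappa=1+M^{-2}$, which is 1.005 for nitrogen and 2 for hydrogen.

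Take a vertical shower whose source is bounded by a height-independent distribution in energy and lateral position, of total strength $\nu$ per unit height. Let $\bar n$ bound the mean number of scatterings in unbounded air. *Then*

$$
N_1(B)\le\nu r\left[\frac12+4.3\,\kappa\sqrt{\frac r\lambda}
+\frac r\lambda\sqrt{6\kappa^3\bar n}\,\right]. \tag{13}
$$

For a small detector the coefficient thus tends to its vacuum value.

To derive (13), it suffices to treat one vertical source line. Flight number 0 is covered by (6). For flight $j\ge1$, remove the ground, extend the flight to a complete straight line, and let the birth height run over all real values. Each change can only add crossings.

Let the line have inclination $\theta$ to the downward vertical, and let $\mathbf e$ be a horizontal unit normal to it. The birth heights for which it crosses $B$ have total length $\cot\theta$ times the chord cut from $B$ by its horizontal projection. The chord at offset $p$ is

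$$
\frac1{2\pi}\int_{-\infty}^\infty\hat B(q\mathbf e)\,e^{-iqp}dq,
\qquad p=\sum_{i<j}s_i\,\mathbf e\cdot\boldsymbol\Omega_i.
$$

Given all directions and energies, the lengths $s_i$ are independent exponential variables with means at least $\lambda$. Hence

$$
|\langle e^{-iqp}\rangle|\le\prod_{i<j}\left[1+x^2(\mathbf e\cdot\boldsymbol\Omega_i)^2\right]^{-1/2}.
$$

Let $P_j(q)$ be the mean of this product, with $\mathbf e$ uniform on the circle perpendicular to $\boldsymbol\Omega_j$. The product is set to zero if flight $j$ does not occur.

The trajectory has a uniformly random orientation. Its three Euler angles are independent: $\theta$, the azimuth of $\boldsymbol\Omega_j$, and the rotation about $\boldsymbol\Omega_j$. They enter $\cot\theta$, $\hat B$ and the product, respectively. Downward directions give $\frac12\int_0^{\pi/2}\cot\theta\sin\theta\,d\theta=\frac12$. Flight $j$ therefore contributes at most

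$$
\nu\int\frac{d^2q}{(2\pi)^2}\,|\hat B|\,\frac{P_j(q)}q. \tag{14}
$$

Given the earlier flights, $\mathbf e$ has at most $\kappa$ times the isotropic density. This follows from (12) by regarding the circle as the limit of the bands $|\mathbf e\cdot\boldsymbol\Omega_j|\le c$.

For fixed $\mathbf e$, the factor with $i=0$ has mean $h(x)={\rm arsinh}(x)/x$. By (12), each later $|\mathbf e\cdot\boldsymbol\Omega_i|$ is stochastically larger than a variable uniform on $[0,1/\kappa]$. Its factor thus has conditional mean at most $H=h(x/\kappa)$. Therefore

$$
\sum_{j\ge1}P_j\le\frac{\kappa h(x)}{1-H}
\le2\kappa h(x)+\frac{\kappa H^3}{1-H}
\le\kappa\sqrt{\frac{2\pi}x}+\frac{6\kappa^3}{x^2}.
$$

The middle step uses $h(x)\le H\le1$. The last uses $h^2\le g\le\pi/2x$, from Cauchy–Schwarz, and $\sinh w-w\ge w^3/6$ with $\sinh w=x/\kappa$.

Since also $\sum P_j\le\bar n$, the last term may be replaced by $\min(\bar n,6\kappa^3/x^2)$. Inserted in (14) with $|\hat B|\le S$, it gives the third term of (13). The square-root term, inserted in (11), gives the second, because $(1+2^{-1/2})\sqrt{2\pi}<4.3$.

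### 2.5 The Tien-Shan monitor

Each limit is $\nu$ times an equivalent thickness of air. To evaluate them I use the following inputs:

- $S=6$ m², so $r=1.38$ m.
- The air density is 0.88 kg m⁻³.
- $\lambda=25$ m, which corresponds to 11 barn per atom. This is about the thermal value, and the rise at still lower energies is ignored.
- $m=\bar n=200$. Slowing down in air takes about 150 collisions, capture follows within about ten more, and each new landing needs a collision in air.
- $\kappa=2$, an assumed allowance for the forward peak at MeV energies.

The source strength is an estimate. The 1 PeV shower of [6] is near its maximum and contains 3445 hadrons. If each freed all eight neutrons of an oxygen nucleus every 60 g cm⁻², the yield would be 460 per g cm⁻². I adopt $10^3$ per g cm⁻², or $\nu=88$ m⁻¹, to leave room for photonuclear reactions and softer hadrons.

| Case | Limit | Air, m | Air, g cm⁻² | Neutrons |
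|---|---|---|---|---|
| First landings | (3) | 1.38 | 0.12 | 122 |
| All landings, any layered ground | (8) | 1.60 | 0.14 | 141 |
| First landings, anisotropic scattering | (13) | 11.0 | 0.97 | 970 |

*Table 1. Upper limits for one module. The last column is proportional to the adopted $\nu$.*

These numbers should be compared with the $(1\text{–}2)\cdot10^4$ neutrons inferred in [6] at an efficiency of 5–6%. The comparison assumes that an outside neutron is counted no more efficiently than one born inside. For outside thermal neutrons the quoted efficiency is at most 1% [4].

### 2.6 Pre-conclusion I

1. The limit $\nu r$ on first landings is sharp and needs no nuclear data.
2. Reflections from any layered ground raise the limit for the monitor only from 0.12 to 0.14 g cm⁻².
3. With the adopted yield, air-born neutrons supply at most about 1.4% of the burst. The cruder limit for anisotropic scattering gives 10% for first landings.
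4. Some input about $\nu$ is unavoidable, because a strong enough source just above the detector could supply any number of prompt neutrons.

## 3. The neutrons delayed in the air

### 3.1 The steepness of the lateral distribution

An unconventional shower might liberate far more neutrons than assumed above. To explain the thunder as an atmospheric effect, however, they must be both late and concentrated.

An unscattered neutron which flies for a time $t$ or longer at a speed of at least $v$ comes from beyond $\ell=vt$. By (1), the landing density of such neutrons is at most

$$
\nu\int_0^\infty\frac{z\,dz}{4\pi\max(z,\ell)^3}=\frac{3\nu}{8\pi\ell}.
$$

For 10 keV and 100 μs, $\ell\approx140$ m, and this is about 3% of the limit obtained next.

*The lateral distribution of scattered neutrons is at most logarithmically steep.* Let $n_a$ and $n_b$ be the averages of $n_s$ with concentric normalized Gaussian weights of standard deviations $a<b$. Then (7) gives

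$$
|n_a-n_b|\le\frac{C\nu}{2\pi\lambda}\int_0^\infty
\left(e^{-a^2q^2/2}-e^{-b^2q^2/2}\right)\frac{dq}q
=\frac{C\nu}{2\pi\lambda}\ln\frac ba. \tag{15}
$$

No property of the ground enters.

I take the reported concentration to mean that the signal falls by at least half within 5 m. This is a central excess of at least 800 neutrons per m². For $a=1$ m and $b=5$ m, the adopted yield allows only 2.3 per m².

Reaching 800 would require about $3.5\cdot10^5$ neutrons per g cm⁻². Liberating neutrons from $^{14}$N or $^{16}$O costs at least 10.5 MeV each (argon and rare isotopes are neglected). The cost would be 3.6 TeV per g cm⁻². The whole ionization loss of a 1 PeV shower at its maximum is about 1.5 TeV per g cm⁻².

### 3.2 The limit from energy conservation

For multiply scattered neutrons the assumption about $\nu$ can be removed.

*Let $N_0$ neutrons be born anywhere in the air. Let $n(\mathbf y)$ be the density of all landings of those which scatter at least $j\ge5$ times before their first landing. Then $n$ at any point differs from its average over the surrounding circle of radius $d$ by at most*

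$$
\delta n=\frac{\pi^3N_0d^2}{128\,\lambda^4}
\int_0^\infty\frac{t^3+4t^2/\pi}{(1+t^2)^{j/2}}\,dt. \tag{16}
$$

Indeed, by positivity each of the first $j$ flights contributes at most $g(x)$ to the transform. The whole later history contributes at most $1+V$. By (10),

$$
|\hat n|\le N_0\,g(x)^j\,(1+2/x).
$$

Subtracting the circular average multiplies the transform by $1-J_0(qd)$, which lies between 0 and $q^2d^2/4$. Fourier inversion bounds the difference by

$$
\frac{N_0d^2}{8\pi\lambda^4}\int_0^\infty(x^3+2x^2)\,g(x)^j\,dx.
$$

Finally, $g(x)\le(1+4x^2/\pi^2)^{-1/2}$. With $x=\tan\theta$, this inequality reads $\sin^{-2}\theta-\theta^{-2}\le1-4/\pi^2$. The left side has positive Taylor coefficients and reaches that value at $\theta=\pi/2$. The substitution $t=2x/\pi$ gives (16).

For $j=10$ the integral in (16) is $1/24+5/64$, so

$$
\delta n<0.03\,N_0d^2/\lambda^4. \tag{17}
$$

As a guide, ten collisions of an MeV neutron in air take about 100 μs.

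Energy conservation for a 1 PeV primary gives $N_0\lesssim9.5\cdot10^7$. With $d=5$ m, the excess is then below 190 per m², against at least 800 required. This allows the whole primary energy to go into neutrons placed in the most favourable way.

Both (15) and (16) also hold with a time window $e^{-t/t_2}-e^{-t/t_1}$, $t_1<t_2$. Each exponential adds $1/(vt_i)$ to the attenuation per unit length. The factors (9) remain positive and become smaller. For each birth point both transforms thus lie between zero and the same limit, and their difference cannot exceed it in modulus.

### 3.3 Pre-conclusion II

The scattering which delays neutrons in the air also erases structure on the scale of metres. Scattered neutrons of all orders together could form the stated peak only if the shower spent more than twice its peak ionization loss on breaking nuclei. Those scattered ten or more times before landing cannot form it at any yield. The latter margin decreases as $1/d^2$ and would be almost lost for a peak of half-width 10 m.

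## 4. Conclusion

The secondary origin of the thunder was argued in [6] from one shower model with a 50 MeV threshold. The inequalities (3), (8), (13), (15) and (16) cover atmospheric neutrons from 10 MeV down to thermal energies, at the metre scale which [7] does not resolve. The shower enters only through the number of neutrons it liberates, and in Section 3.2 only through its energy.

The limits concern mean values in uniform air above flat ground. Ground reflections and the results of Section 3 are established for isotropic scattering, while the anisotropic limit covers first landings only. As in [6], the detector is represented by its horizontal area. Entry through its sides or floor is not treated, although a one-metre margin around the module raises (8) only to 0.36 g cm⁻². The percentages depend on the inputs of Section 2.5, and the inequalities do not.

Within these conditions a delayed peak of the reported size and width must be produced in dense matter near the detector. The same limits can be applied to PRISMA and ENDA, which rely on this local origin to measure the hadrons in the shower core.
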